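\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title{Adjoint orbits, cotangent bundles of flags\\
and the moment map of the compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G=KAN$ be an Iwasawa decomposition of a real or complex semisimple Lie
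group, and take $H$ in the closure of the positive Weyl chamber. The adjoint
orbit $\cO=\Ad(G)H$ fibres over a flag manifold $\F$. This paper gives a short
proof of the theorem of Gasparim, Grama and San Martin
\cite[Theorem 2.1]{GGS} that an explicit $K$-equivariant bundle isomorphism
$\iota\colon\cO\to T^*\F$ pulls the canonical symplectic form $\Omega$ back to
the Kirillov--Kostant--Souriau form $\omega$.

Several proofs of this symplectomorphism are known. Arnold \cite{Ar} sketched
one for regular orbits of $\mathrm{SL}(n,\mathbb{C})$. Azad, van den Ban and
Biswas \cite{ABB} treated the general case through Lagrangian fibrations and
the completeness of their vertical flows. In \cite{GGS} a Lie algebra of
Hamiltonian vector fields on $T^*\F$ is built with the help of the Borel
metric and integrated by Palais' theorem, after which the orbits, isotropy and
cocycle of the action are determined. Recently Fervenza, Grama and San Martin
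\cite{FGS} expressed both forms through curvatures of principal bundles.
Approaches by holomorphic Lagrangian fibrations and by Nahm's equations are
reviewed in \cite{MT}.

The most elementary proof we know of, and the closest to ours, is that of
Mart\'{\i}nez Torres \cite{MT}. He compares $\iota^*\Omega$ with $\omega$
pointwise, splitting each tangent space into a vertical part, tangent to the
fibre, and a horizontal part, tangent to a translate $\Ad(g)\Ad(K)H$ of the
zero section. The vertical terms vanish at once. For the horizontal terms he
shows that each translate is the graph of an exact $1$-form, using the
horospherical projection and results of \cite{DKV}. The mixed terms are then
computed from the differentials of the three Iwasawa projections.

Our observation is that these last two steps, which are the bulk of that
proof, can both be dropped if the translates are replaced by the orbits of
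$K$. These orbits are in general neither isotropic nor complementary to the
fibres, but the forms never have to be evaluated on them. Indeed, $\iota$
subtracts from each point of $\cO$ a vector orthogonal to the Lie algebra of
$K$, so it preserves the moment map of $K$. Hence the directions of the
$K$-orbits lie in the kernel of $\iota^*\Omega-\omega$, and only the vertical
terms remain.

The ingredients are not new. The map $\iota$ is that of \cite{ABB,GGS,MT}, and
its inverse is a real version of Rossmann's twisted moment map (see
\cite{SV}). That the fibres are affine and isotropic is well known
\cite{ABB,MT}. We reprove both facts, the first by a contraction argument like
the one used for transitivity in \cite{GGS}. That a symplectic form is
determined by a moment map together with its restriction to a transversal is
familiar from the theory of symplectic cross-sections \cite{GS}. What we add
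is the use of this principle to compare the two forms.

The complete proof occupies Subsections \ref{subfibres}--\ref{subforms}. The
other two theorems of \cite{GGS} also have short proofs, which we include. The
Hamiltonian action of $G$ on $T^*\F$ becomes a corollary (Subsection
\ref{subaction}), and the Lagrangian graphs in products of flags are treated
in Section \ref{secgraphs}.

\section{Adjoint orbits as cotangent bundles of flags}

Throughout, $G$ is a connected noncompact semisimple Lie group with finite
centre. Its Lie algebra $\fg$ is regarded as a real algebra, even if it is
complex, and $\langle\cdot,\cdot\rangle$ is its Killing form. We use the
following notation and textbook structure theory (see
\cite[Chapters VI and VII]{Kn}).

\begin{enumerate}
\item $\fg=\fk\oplus\fs$ is a Cartan decomposition, so that
$\langle\fk,\fs\rangle=0$, and $G=KAN$ is an Iwasawa decomposition, with
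$\fa\subset\fs$ and positive chamber $\fa^+$.

\item $H=H_\Theta$ is any element of $\mathrm{cl}\,\fa^+$, and $\Theta$ is the
set of simple roots vanishing on it. As $H$ is fixed, we omit the subscript
$\Theta$. The centralizer of $H$ in $G$ is $Z$, and $\cO=\Ad(G)H\approx G/Z$.

\item $\fg=\fn^-\oplus\fz\oplus\fn^+$ is the decomposition according to the
sign of the eigenvalues of $\ad(H)$, and $\fp=\fz\oplus\fn^+$. Eigenvalues add
under the bracket, and two eigenspaces are orthogonal unless their eigenvalues
are opposite. Thus $\dim\fn^-=\dim\fn^+$ and
\begin{equation}\label{linear}
[\fp,H]=\fn^+,\qquad [\fp,H+\fn^+]\subset\fn^+,\qquad \fp^\perp=\fn^+ .
\end{equation}

\item The parabolic subgroup $P$ is the normalizer of $\fp$ in $G$. It has Lie
algebra $\fp$, contains $Z$ and $AN$, and satisfies $K\cap P=K\cap Z$. Hence
$P=(K\cap Z)AN$, and the flag manifold is $\F=G/P=K/(K\cap Z)$. Its origin is
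denoted by $b$.

\item For $x=kb\in\F$ with $k\in K$, put
\[
H_x=\Ad(k)H\in\fs,\qquad \fp_x=\Ad(k)\fp,\qquad \fn_x=\Ad(k)\fn^+ .
\]
These depend only on $x$, and do so smoothly. The isotropy algebra at $x$ is
$\fp_x$, and $\fg=\fk+\fp_x$ because $K$ is transitive on $\F$.

\item An element $B\in\fg$ induces the vector fields $B_\cO(Y)=[B,Y]$ on $\cO$
and $\widetilde B$ on $\F$. The cotangent lift of $\widetilde B$ is $B^\#$.

\item The canonical form on $T^*\F$ is $\Omega=-d\lambda$, where $\lambda$ is
the tautological $1$-form. The real Kirillov--Kostant--Souriau form on $\cO$
is
\[
\omega_Y([B,Y],[C,Y])=\langle Y,[B,C]\rangle,\qquad B,C\in\fg .
\]
\end{enumerate}

\begin{theorem}\label{main}
The projection $\pi\colon\cO\to\F$, $\Ad(g)H\mapsto gb$, makes $\cO$ a smooth
vector bundle isomorphic to $T^*\F$. The isomorphism
$\iota\colon\cO\to T^*\F$, given explicitly in (\ref{iota}), has the following
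properties.
\begin{enumerate}
\item $\iota\circ\Ad(k)=\widetilde k\circ\iota$ for every $k\in K$, where
$\widetilde k$ is the cotangent lift of the action of $k$ on $\F$.
\item $\iota^*\Omega=\omega$.
\end{enumerate}
\end{theorem}

We first find the fibres of $\pi$, then write down $\iota$, and finally
compare the forms.

\subsection{The fibres of \texorpdfstring{$\cO\to\F$}{the projection}}
\label{subfibres}

\begin{lemma}\label{fibre}
$\Ad(P)H=H+\fn^+$. Consequently $\pi^{-1}(x)=H_x+\fn_x$ for every $x\in\F$.
\end{lemma}

\begin{proof}
The affine space $E=H+\fn^+$ is preserved by $K\cap Z$, and also by the
connected group $AN$, since $[\fp,E]\subset\fn^+$. So $P$ acts on $E$. As
$[\fp,H]=\fn^+$, the $P$-orbit of $H$ contains a neighbourhood of $H$ in $E$.
Every point $H+X\in E$ is moved into this neighbourhood by $e^{-tH}\in P$ for
large $t$, because
\[
\Ad(e^{-tH})(H+X)=H+e^{-t\,\ad(H)}X\longrightarrow H\qquad(t\to+\infty).
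\]
Hence $E=\Ad(P)H=\pi^{-1}(b)$. Applying $K$ gives the other fibres.
\end{proof}

\subsection{The diffeomorphism with
\texorpdfstring{$T^*\F$}{the cotangent bundle}}

The bundle map $\F\times\fg\to T\F$, $(x,B)\mapsto\widetilde B(x)$, is onto,
with kernel $\fp_x$ over $x$. Since $\fp_x^\perp=\fn_x$, its transpose with
respect to the Killing form identifies $T^*\F$ with the subbundle
\[
T^*\F=\{(x,X)\in\F\times\fg: X\in\fn_x\}.
\]
The covector $(x,X)$ takes the value $\langle X,B\rangle$ on
$\widetilde B(x)$, and $\widetilde k(x,X)=(kx,\Ad(k)X)$. Define
\begin{equation}\label{iota}
\iota(Y)=(x,\,Y-H_x),\qquad x=\pi(Y).
\end{equation}
Thus $\iota$ sends $\Ad(k)(H+X)$, $X\in\fn^+$, to the covector
$\langle\Ad(k)X,\cdot\rangle$ at $kb$, as in \cite{GGS}.

The map $\iota$ is smooth and $K$-equivariant, and by Lemma \ref{fibre} it
translates each fibre $\pi^{-1}(x)$ bijectively onto $T_x^*\F$. Its composite
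with the smooth map
\begin{equation}\label{mu}
\mu\colon T^*\F\to\fg,\qquad \mu(x,X)=H_x+X,
\end{equation}
is the inclusion of $\cO$ in $\fg$, which is an immersion. So $\iota$ is a
bijective immersion between manifolds of dimension $2\dim\fn^+$, hence a
diffeomorphism. Taking $H_x$ as the origin of $\pi^{-1}(x)$ therefore makes
$\cO$ a smooth vector bundle and $\iota$ an isomorphism of vector bundles.
This proves all of Theorem \ref{main} except item (2).

\begin{example}
For $\fg=\mathfrak{sl}(n,\mathbb{R})$ and a suitable $H$, the orbit consists,
up to adding a fixed scalar matrix, of the idempotent matrices of rank $r$.
Then $\pi$ takes an idempotent to its image $x$ in the Grassmannian, and
$\iota$ subtracts from it the orthogonal projection onto $x$.
\end{example}

\subsection{The equality
\texorpdfstring{$\iota^*\Omega=\omega$}{of the symplectic forms}}
\label{subforms}

For $B\in\fg$ consider the functions $f_B(Y)=\langle Y,B\rangle$ on $\cO$ and
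$h_B(x,X)=\langle X,B\rangle$ on $T^*\F$. They satisfy
\begin{equation}\label{ham}
\omega(B_\cO,\cdot)=df_B,\qquad \Omega(B^\#,\cdot)=dh_B .
\end{equation}
The first identity says that $\langle Y,[B,C]\rangle=\langle[C,Y],B\rangle$,
which is the invariance of the Killing form. The second is Cartan's formula,
since $B^\#$ preserves $\lambda$ and $\lambda(B^\#)=h_B$.

\begin{proof}[Proof of item (2) of Theorem \ref{main}]
Put $\delta=\iota^*\Omega-\omega$. If $B\in\fk$, then $\iota_*B_\cO=B^\#$ by
equivariance, and $h_B\circ\iota=f_B$ because $H_x\in\fs$ is orthogonal to
$B$. By (\ref{ham}),
\[
\delta(B_\cO,\cdot)=d(h_B\circ\iota-f_B)=0\qquad\text{for all }B\in\fk .
\]
Now fix $Y\in\cO$ and let $x=\pi(Y)$. Since
$T_Y\cO=[\fk,Y]+[\fp_x,Y]$, it remains to evaluate $\delta$ on $[B,Y]$ and
$[C,Y]$ with $B,C\in\fp_x$. These vectors are tangent to the fibre of $\pi$,
and $\Omega$ vanishes on cotangent fibres, so $\iota^*\Omega$ vanishes on
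them. So does $\omega$: by (\ref{linear}) we have
$[Y,B]\in\fn_x=\fp_x^\perp$, whence
\[
\omega_Y([B,Y],[C,Y])=\langle[Y,B],C\rangle=0 .
\]
Therefore $\delta=0$.
\end{proof}

\begin{remark}
With the opposite sign convention for one of the two forms, compose $\iota$
with multiplication by $-1$ on the fibres. The proof is also unchanged if the
Killing form is rescaled. In particular, for complex $\fg$ it applies to the
real part of the holomorphic Kirillov--Kostant--Souriau form.
\end{remark}

\subsection{The action of \texorpdfstring{$G$}{G} and its moment map}
\label{subaction}

We now recover the action constructed in
\cite[Subsections 2.3 and 2.4]{GGS}. For $B\in\fs$ let $V_B$ be the
Hamiltonian vector field on $T^*\F$ of the height function
$(x,X)\mapsto\langle H_x,B\rangle$.

\begin{corollary}
There is a transitive Hamiltonian action of $G$ on $T^*\F$ whose infinitesimal
generators are $B^\#$ for $B\in\fk$ and $B^\#+V_B$ for $B\in\fs$. Its isotropy
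group at $(b,0)$ is $Z$. The map $\mu$ of (\ref{mu}) is an equivariant moment
map for this action. It is a diffeomorphism onto $\cO$, inverse to $\iota$,
and $\mu^*\omega=\Omega$.
\end{corollary}

\begin{proof}
Transport the adjoint action by the symplectomorphism $\iota$, whose inverse
is $\mu$. By (\ref{ham}) the generator corresponding to $B\in\fg$ is the
Hamiltonian vector field of
$f_B\circ\mu=\langle\mu,B\rangle=h_B+\langle H_x,B\rangle$, and the last term
is zero for $B\in\fk$.
\end{proof}

\section{Lagrangian graphs in
\texorpdfstring{$\F\times\F^*$}{products of flags}}\label{secgraphs}

Suppose now that $\fg$ is complex, with complex Killing form $\kappa$. The
last theorem of \cite{GGS} concerns a second symplectic form on $\cO$, which
we recall.

Identify $\F$ with $\Ad(K)H$. The dual flag is
$\F^*=\Ad(K)H^*=\Ad(K)(-H)$, where $H^*=-w_0H$ and $w_0$ is the longest
element of the Weyl group. Let $G$ act diagonally on the product of flags
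$\F\times\F^*$. The isotropy group of $(H,-H)$ is $P\cap P^-$, where
$P^-\supset Z$ is the normalizer of $\fz\oplus\fn^-$. By Lemma \ref{fibre},
applied to $H$ and (with the opposite chamber) to $-H$, any $g\in P\cap P^-$
satisfies $\Ad(g)H-H\in\fn^+\cap\fn^-=0$. Hence $P\cap P^-=Z$, and by a
dimension count $\cO$ is identified with an open subset of $\F\times\F^*$.

Take a Weyl basis with $\kappa(X_\alpha,X_{-\alpha})=1$ such that
$A_\alpha=X_\alpha-X_{-\alpha}$ and $Z_\alpha=i(X_\alpha+X_{-\alpha})$ lie in
$\fk$. The K\"ahler form $\sigma$ of the Borel metric on $\F$ is the
$K$-invariant form for which, at $H$, the planes spanned by
$\widetilde A_\alpha,\widetilde Z_\alpha$ with $\alpha(H)>0$ are mutually
orthogonal and $\sigma(\widetilde A_\alpha,\widetilde Z_\alpha)=-\alpha(H)$.
The form $\sigma'$ on $\F^*$ is defined in the same way from $H^*$. Finally,
$R_{w_0}\colon\F\to\F^*$ is the $K$-equivariant map taking $H$ to
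$w_0H^*=-H$. In other words, $R_{w_0}(x)=-x$.

\begin{theorem}
For $k_1,k_2\in K$, the graph of $k_1\circ R_{w_0}\circ k_2$ meets $\cO$ in a
Lagrangian submanifold for $\sigma\oplus\sigma'$. In particular this holds for
the graph of $m\circ R_{w_0}$, with $m$ in a maximal torus of $K$.
\end{theorem}

\begin{proof}
Both $\sigma$ and $\sigma'$ are given by the formula
\[
\bigl(\widetilde B(x),\widetilde C(x)\bigr)\longmapsto
\tfrac{i}{2}\,\kappa(x,[B,C]),\qquad B,C\in\fk .
\]
By $K$-invariance it is enough to check this at $x=H$ and $x=H^*$. There it
follows from $[A_\alpha,Z_\alpha]=2i[X_\alpha,X_{-\alpha}]$ and
$\kappa(x,[X_\alpha,X_\beta])=\alpha(x)\kappa(X_\alpha,X_\beta)$. The formula
changes sign under $x\mapsto-x$, so $R_{w_0}^*\sigma'=-\sigma$. As $K$
preserves both forms, $k_1\circ R_{w_0}\circ k_2$ is anti-symplectic too. Its
graph is therefore Lagrangian in $\F\times\F^*$, and so is the intersection of
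the graph with the open set $\cO$.
\end{proof}

\end{document}
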